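\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\hZ}{\hat{\mathbb Z}}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\bs}{\backslash}
\newcommand{\KMS}{\mathrm{KMS}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Av}{\mathbb E_{p\le N}}

\begin{document}

\title[Bost--Connes--Marcolli systems in arbitrary degree]{Bost--Connes--Marcolli systems for Siegel modular varieties of arbitrary degree}
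\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\KMS_\beta$ states of the Bost--Connes--Marcolli system of the Siegel modular variety of degree $n$, for every $n\ge1$ and every real $\beta$. Put $d=n(n+1)/2$. For $\beta>d+1$ the extremal states are Gibbs states, and for $d<\beta\le d+1$ there is exactly one state. For $\beta\le d$, states exist only at the values $\beta_k=k(2n-k+1)/2$, $0\le k\le n$, where the extremal ones are parametrized by an adelic Grassmannian. Every extremal state with $0<\beta\le d+1$ has type $\mathrm{III}_1$, and its factor is injective exactly when $\beta\ge d$. For $n=2$ this settles the cases $\beta=1,2,3$ left open by Abouamal. For $n=1$ it settles the cases $\beta=0,1$ left open by Laca, Larsen and Neshveyev.
\end{abstract}

\maketitle

\section{Introduction}

The quantum statistical mechanical system of Bost and Connes \cite{BC} has the Riemann zeta function as its partition function. For $\beta>1$ its extremal equilibrium states have type I and are permuted by $\mathrm{Gal}(\Q^{\mathrm{ab}}/\Q)$, while for $0<\beta\le1$ there is a single state, of type $\mathrm{III}_1$. Connes and Marcolli \cite{CM} built an analogue for $GL_2$, and Ha and Paugam \cite{HP} attached such a system to any Shimura datum. The Gibbs states of these systems are easy to write down. The problem is to find the other states.

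Laca, Larsen and Neshveyev \cite{LLN} solved this problem for $GL_2$ when $\beta\ne0,1$. At $\beta=1$ they found states carried by singular matrices, and conjectured that they had found all the extremal ones. Neshveyev \cite{N1} showed that the unique state for $1<\beta\le2$ has type $\mathrm{III}_1$. Shen \cite{Sh} extended the results of \cite{LLN} to $GL_N$. At the exceptional values $\beta=1,\dots,N-1$ he too constructed states, without classifying them.

The Siegel modular variety of degree $2$ was studied by Abouamal \cite{A1}. He proved that there are no states for $0<\beta<3$ with $\beta\ne1,2$, that there is a unique state for $3<\beta\le4$, and that the extremal states are Gibbs states for $\beta>4$. He gave an example at $\beta=2$ and conjectured that there are no states at $\beta=1$ or $\beta=3$. In \cite{A2} he proved that the state for $3<\beta\le4$ has type $\mathrm{III}_1$. He also conjectured that in degree $n>2$ there are phase transitions at $n(n+1)/2$ and $2n$, with no states below $n(n+1)/2$.

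In this paper we determine the whole phase diagram in every degree. We treat both the system over the Siegel upper half space $\D=\HH_n$ and the system over its cover $\D=PGSp_{2n}^+(\R)$ that is used in \cite{A1}. Put
\[
d=\frac{n(n+1)}2,\qquad \beta_k=n+(n-1)+\dots+(n-k+1)=\frac{k(2n-k+1)}2\quad(0\le k\le n),
\]
so that $0=\beta_0<\beta_1<\dots<\beta_n=d$. Let $\F_k$ be the product over all primes $p$ of the Grassmannians of $k$-planes in $\Q_p^{2n}$. (There is a second natural choice of enveloping semigroup, for which one takes only isotropic planes; see Section \ref{s:group}.)

\begin{thm}\label{main}
Let $n\ge1$ and $\beta\in\R$. The $GSp_{2n}$-system has the following $\KMS_\beta$ states.
\begin{enumerate}
\item If $\beta\le d$ and $\beta\notin\{\beta_0,\dots,\beta_n\}$, there are none.
\item If $\beta=0$, there is exactly one.
\item If $\beta=\beta_k$ with $1\le k\le n$, they form a simplex affinely homeomorphic to the space of probability measures on $\F_k$. The extremal states generate factors of type $\mathrm{III}_1$, which are injective if and only if $k=n$.
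\item If $d<\beta\le d+1$, there is exactly one, and it generates the injective factor of type $\mathrm{III}_1$.
\item If $\beta>d+1$, the extremal ones are Gibbs states of type $\mathrm I_\infty$, parametrized by $Sp_{2n}(\Z)\bs(\D\times GSp_{2n}(\hZ))$.
\end{enumerate}
\end{thm}

For $n=2$, the conjecture of \cite{A1} is therefore true at $\beta=1$ and false at $\beta=3$. For $n>2$, the transition at $n(n+1)/2$ predicted in \cite{A2} does occur. The other transition is at $n(n+1)/2+1$ rather than $2n$, and there are exactly $n-1$ positive values below $n(n+1)/2$ at which states exist.

We follow \cite{LLN,A1} in replacing states by measures and in using the equidistribution of Hecke points. The rest of the argument is different. Computations in the Hecke algebra are replaced by the classification of relatively invariant measures on $p$-adic orbits, which produces the numbers $\beta_k$ (Section \ref{s:high}). The projections onto invariant functions are replaced by an average over primes of a single Hecke operator (Section \ref{s:crit}). That average is controlled by a Tur\'an--Kubilius variance estimate, a device familiar from K\'atai's orthogonality criterion \cite{Ka}. It handles the critical and the exceptional temperatures together, and it also gives the type (Section \ref{s:type}). Over $\HH_n$ the modular group does not act freely, and we show in Section \ref{s:states} that this creates no further states.

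\subsection*{Notations and conventions}
The letter $p$ always denotes a prime. We write $\Af$ for the finite ad\`eles of $\Q$, and $|\cdot|$ for the normalized absolute value on $\Q_p^\times$ or $\Af^\times$. Thus $|r|=r^{-1}$ for a positive rational $r\in\Af^\times$. The identity element of a group is $e$, and $1_B$ is the indicator function of a set $B$.

\section{Background}

\subsection{KMS states}
A state $\phi$ of a $C^*$-dynamical system $(\A,\sigma)$ is a \emph{$\KMS_\beta$ state} if it is $\sigma$-invariant and $\phi(ab)=\phi(b\,\sigma_{i\beta}(a))$ for all entire $a,b$. It suffices to check this on a dense invariant $*$-subalgebra of entire elements. In particular the $\KMS_0$ states are the invariant tracial states. The type of $\phi$ is the type of $\pi_\phi(\A)''$.

\subsection{Algebras of Hecke pairs}\label{s:alg}
We recall the construction of \cite[\S1]{LLN}. Let a countable group $G^+$ act on a second countable locally compact space $X$. Let $\Gamma$ be a subgroup acting properly, $Y\subset X$ a $\Gamma$-invariant clopen set, and $\lambda:G^+\to\R_+^*$ a homomorphism trivial on $\Gamma$. Let $\A_c$ consist of the continuous functions on $\{(g,y):y\in Y,\ gy\in Y\}$ that are invariant under $(g,y)\mapsto(\gamma_1g\gamma_2^{-1},\gamma_2y)$ and compactly supported modulo this action of $\Gamma\times\Gamma$. We extend them by zero to $G^+\times X$, and put
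\[
(f_1f_2)(g,y)=\sum_{h\in\Gamma\bs G^+}f_1(gh^{-1},hy)f_2(h,y),\qquad f^*(g,y)=\overline{f(g^{-1},gy)}.
\]
For $y\in Y$ there is a representation of $\A_c$ on $\ell^2(\Gamma\bs\{g:gy\in Y\})$ given by
\[
\pi_y(f)\delta_{\Gamma h}=\sum_{\Gamma g}f(gh^{-1},hy)\delta_{\Gamma g}.
\]
The algebra $\A$ is the completion of $\A_c$ in the norm $\sup_y\|\pi_y(f)\|$. The dynamics is $\sigma_t(f)(g,y)=\lambda(g)^{it}f(g,y)$, with Hamiltonian $H_y\delta_{\Gamma g}=\log\lambda(g)\,\delta_{\Gamma g}$. Bounded continuous functions on $\Gamma\bs Y$ are multipliers of $\A$, and $C_c(\Gamma\bs Y)$ contains an approximate unit.

For $g\in G^+$ and $\xi\in C_c(Y\cap g^{-1}Y)$ define
\[
[g,\xi](h,y)=\sum_{\gamma_1h\gamma_2^{-1}=g}\xi(\gamma_2y),
\]
the sum being over pairs $(\gamma_1,\gamma_2)\in\Gamma\times\Gamma$. These elements span $\A_c$. The definitions give
\begin{equation}\label{rules}
[g_1,\xi_1]\,[g_2,\xi_2]=\sum_{\gamma\in\Gamma}\bigl[g_1\gamma g_2,\ \xi_1(\gamma g_2\,\cdot)\,\xi_2\bigr],\qquad [g,\xi]^*=\bigl[g^{-1},\ \bar\xi(g^{-1}\cdot)\bigr],
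\end{equation}
where the sum is finite by properness. For a state $\phi$, the functional $\phi_g(\xi)=\phi([g,\xi])$ is a complex Radon measure on $Y\cap g^{-1}Y$.

\section{Bost--Connes--Marcolli system for the Siegel modular variety}

\subsection{The symplectic group and its enveloping semigroup}\label{s:group}
Let $\Omega=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$. Let $G=GSp_{2n}$ be the group of invertible matrices $g$ with $g^t\Omega g=\lambda(g)\Omega$ for a scalar $\lambda(g)$. We write
\begin{gather*}
G^+=\{g\in G(\Q):\lambda(g)>0\},\qquad \Gamma=Sp_{2n}(\Z),\qquad P=PGSp_{2n}^+(\R),\\
G_p=G(\Q_p),\qquad K_p=G(\Z_p),\qquad K=G(\hZ).
\end{gather*}
Haar measures are normalized so that $K_p$ and $K$ have volume $1$. Recall that $G(\Af)=G^+K$, that $G^+\cap K=\Gamma$, and that $\Gamma$ is dense in $Sp_{2n}(\hZ)$. The image of $G^+$ in $P$ is dense.

Throughout, $M$ is either of the semigroups
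\[
MSp_{2n}=\{x:x^t\Omega x=\lambda(x)\Omega\},\qquad MSp_{2n}'=\{x:x^t\Omega x=x\Omega x^t=\lambda(x)\Omega\}.
\]
The first is the one used in \cite{A1}. The second has the same points as the Zariski closure of $G$, and is smaller when $n\ge2$. Let $\F_{k,p}$ be the compact space of $k$-dimensional spaces of row vectors in $\Q_p^{2n}$; when $M=MSp'_{2n}$ we require these spaces to be isotropic. Put $\F_k=\prod_p\F_{k,p}$.

For $R\in\F_{k,p}$ choose a $k\times2n$ matrix $r(R)$ whose rows form a $\Z_p$-basis of $R\cap\Z_p^{2n}$. We make $r$ continuous by requiring the first $k\times k$ submatrix that is invertible modulo $p$ to be $1_k$. Let
\[
V_k=\{v\in\Mat_{2n\times k}(\Q_p):\operatorname{rank}v=k,\ v^t\Omega v=0\}
\]
be the space of isotropic $k$-frames. An element $x\in M(\Q_p)$ with $\lambda(x)=0$ has isotropic column space, hence rank $k\le n$. It is uniquely a product $v\,r(R)$ with $v\in V_k$, where $R$ is its row space. Therefore
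\begin{equation}\label{strata}
M(\Q_p)=G_p\ \sqcup\ \bigsqcup_{k=0}^n\,(V_k\times\F_{k,p}).
\end{equation}
Left multiplication by $G_p$ acts on $V_k\times\F_{k,p}$ through the first factor, and $v\,r(R)$ is integral if and only if $v$ is. We call an integral frame \emph{primitive} if it has rank $k$ modulo $p$.

\subsection{Local measures}
A Radon measure $\theta$ on a space acted on by $G_p$ or $G(\Af)$ is \emph{$\beta$-homogeneous} if $\theta(bB)=|\lambda(b)|^\beta\theta(B)$ for all group elements $b$ and Borel sets $B$.

On $G_p$, the $\beta$-homogeneous measures are the multiples of $|\lambda(b)|^\beta db$. This measure gives $G_p\cap M(\Z_p)$ the mass
\[
Z_p(\beta)=\sum_{b\in K_p\bs(G_p\cap M(\Z_p))}|\lambda(b)|^\beta .
\]
The series is classical; see \cite{Ig}, and \cite{BT} for the Euler product. We include what we need.

\begin{lem}\label{zeta}
We have $Z_p(\beta)<\infty$ if and only if $\beta>d$. For fixed $\beta>d$ we have $Z_p(\beta)-1\asymp p^{d-\beta}$ as $p\to\infty$. Hence $\zeta_n(\beta):=\prod_pZ_p(\beta)$ is finite if and only if $\beta>d+1$.
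\end{lem}

\begin{proof}
The cosets of multiplier $p^l$ have representatives $\left(\begin{smallmatrix}p^l(D^t)^{-1}&B\\0&D\end{smallmatrix}\right)$. Here $D$ runs, modulo $GL_n(\Z)$ on the left, over the integral matrices with elementary divisors $p^{a_1}\mid\dots\mid p^{a_n}\mid p^l$. For each $D$ there are $p^{\sum(n+1-i)a_i}$ choices of $B$; see \cite[\S2.3]{A1}.

Put $b_0=l-a_n$, $b_n=a_1$, and $b_k=a_{n-k+1}-a_{n-k}$ for $0<k<n$. Let $I=\{0<k<n:b_k>0\}$. By \cite[V, (2.9)]{Ma}, the number of $D$ with given $(a_i)$ is $\binom nI_{1/p}\,p^{\sum(2i-n-1)a_i}$, where the Gaussian multinomial coefficient $\binom nI_{1/p}$ lies between $1$ and $n!$. Since $l=\sum b_k$ and $\sum ia_i=\sum b_k\beta_k$, we obtain
\begin{equation}\label{Zp}
Z_p(\beta)=\sum_{b_0,\dots,b_n\ge0}\binom nI_{1/p}\ \prod_{k=0}^np^{(\beta_k-\beta)b_k}.
\end{equation}
All the assertions follow, because $\max_k\beta_k=d$.
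\end{proof}

For $\beta>d$ let $\mu_{\beta,p}=Z_p(\beta)^{-1}|\lambda(b)|^\beta db$, regarded as a measure on $M(\Q_p)$. It gives $M(\Z_p)$ mass $1$.

\begin{lem}\label{frames}
Let $0\le k\le n$. A nonzero $\beta$-homogeneous measure on $V_k$ exists if and only if $\beta=\beta_k$, and it is then unique up to a scalar. It can be normalized to a measure $\omega_{k,p}$ giving mass $1$ to the integral frames. The primitive frames then have mass
\[
\prod_{j=2n-2k+2}^{2n-k+1}(1-p^{-j})=1-O(p^{-2}).
\]
\end{lem}

\begin{proof}
The map $v\mapsto v^t\Omega v$, from $2n\times k$ matrices to alternating $k\times k$ matrices, is a submersion at every point of rank $k$. Dividing the additive Haar measure of the source by that of the target gives the Gelfand--Leray measure $\omega$ on the fibre $V_k$.

Let $b\in G_p$ and $A\in GL_k(\Q_p)$. The map $v\mapsto bvA$ multiplies the measure of the source by $|\lambda(b)|^{nk}|\det A|^{2n}$. It covers the map $E\mapsto\lambda(b)A^tEA$, which multiplies the measure of the target by $|\lambda(b)|^{k(k-1)/2}|\det A|^{k-1}$. Hence
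\[
\omega(bBA)=|\lambda(b)|^{\beta_k}\,|\det A|^{2n-k+1}\,\omega(B).
\]

By Witt's theorem $V_k=G_p/J_k(\Q_p)$, where $J_k$ is the subgroup fixing the first $k$ basis vectors. On a homogeneous space, a nonzero relatively invariant measure is determined up to a scalar by its multiplier. Moreover, the restriction of the multiplier to the stabilizer is prescribed by the modular functions \cite[VII, \S2, no.~6]{Bo}. Since $J_k$ contains $\diag(1_n,p1_n)$, this forces $\beta=\beta_k$.

The primitive frames form a nonempty compact open subset $V^0\subset V_k$. The set of integral frames is the disjoint union of the sets $V^0A$, where $A$ runs over the nonsingular integral $k\times k$ matrices modulo $GL_k(\Z_p)$ on the left. By the Hermite normal form, its measure is
\[
\omega(V^0)\sum_A|\det A|^{2n-k+1}=\omega(V^0)\prod_{i=0}^{k-1}\bigl(1-p^{\,i-(2n-k+1)}\bigr)^{-1}.
\]
This is finite because $2n-2k+2\ge2$.
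\end{proof}

For $R\in\F_{k,p}$ let $\mu_{R,p}$ be the image of $\omega_{k,p}$ under $v\mapsto v\,r(R)$. For $\beta>d$, and for a probability measure $\kappa$ on $\F_k$, we define measures on $M(\Af)$ by
\[
\mu_{\beta,f}=\prod_p\mu_{\beta,p},\qquad \mu_{\kappa,f}=\int_{\F_k}\prod_p\mu_{R_p,p}\ d\kappa(R).
\]
Both give mass $1$ to $M(\hZ)$. Under $G(\Af)$ the first is $\beta$-homogeneous and the second is $\beta_k$-homogeneous.

\subsection{The $GSp_{2n}$-system}\label{s:system}
Let $\D$ be either $P$ or the Siegel upper half space $\HH_n=P/\mathbb U$, where $\mathbb U$ is a maximal compact subgroup. The \emph{$GSp_{2n}$-system} $(\A,\sigma)$ is the system of Section \ref{s:alg} for the diagonal action of $G^+$, with
\[
X=\D\times M(\Af),\qquad Y=\D\times M(\hZ).
\]
Fix a continuous function $w\ge0$ on $\HH_n$ with $\sum_{\gamma\in\Gamma}w(\gamma\tau)=1$, and regard it also as a function on $P$ and on $X$. Let $d\tau$ be the $P$-invariant measure on $\D$ with $\int w\,d\tau=1$. We denote by $\E_\beta$ the set of Radon measures $\mu$ on $X$ such that
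\begin{equation}\label{scaling}
\mu(gB)=\lambda(g)^{-\beta}\mu(B)\quad(g\in G^+),\qquad \int_Yw\,d\mu=1.
\end{equation}
The last integral is the mass of $\Gamma\bs Y$, and does not depend on $w$.

\begin{prop}\label{easy}
For $\mu\in\E_\beta$, the formula $\phi_\mu(f)=\int_Yf(e,y)w(y)\,d\mu(y)$ defines a $\KMS_\beta$ state. The map $\mu\mapsto\phi_\mu$ is affine and injective.
\end{prop}

\begin{proof}
The functional $\phi_\mu$ is an average of the invariant states $\langle\pi_y(\cdot)\delta_\Gamma,\delta_\Gamma\rangle$. We have
\[
\phi_\mu(f_1f_2)=\sum_{h\in G^+}\int w(y)w(hy)\,f_1(h^{-1},hy)f_2(h,y)\,d\mu(y).
\]
Substituting $h^{-1}y$ for $y$, and then $h^{-1}$ for $h$, turns this into $\phi_\mu(f_2\,\sigma_{i\beta}(f_1))$. Finally $\phi_\mu([e,\xi])=\int\xi\,d\mu$, and $\mu$ is determined by its restriction to $Y$ because $G^+Y=X$.
\end{proof}

We prove in Theorem \ref{states} that every $\KMS_\beta$ state is of this form. Until then we work only with measures.

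It is convenient to pass to the adelic picture of \cite{HP}. Integration along the fibres of $P\to\HH_n$ identifies $\E_\beta$ for $\HH_n$ with the set of right $\mathbb U$-invariant elements of $\E_\beta$ for $P$. So let $\D=P$. The group $G^+$ is a lattice in $P\times G(\Af)$. Put
\[
S=G^+\bs(P\times G(\Af))=\Gamma\bs(P\times K),\qquad W=S\times M(\hZ),
\]
and let $ds$ be the invariant probability measure on $S$. The group $G(\Af)$ acts on $S\times M(\Af)$ by $b\cdot(s,x)=(sb^{-1},bx)$.

Given $\mu\in\E_\beta$, consider the measure
\[
\Phi\longmapsto\iint \Phi(u,a,a^{-1}x)\,|\lambda(a)|^{-\beta}\,da\,d\mu(u,x)
\]
on $P\times G(\Af)\times M(\Af)$. By \eqref{scaling} it is invariant under $(u,a,x)\mapsto(gu,ga,x)$ for $g\in G^+$. So it descends to a measure $m$ on $S\times M(\Af)$, and $m$ determines $\mu$. The substitution $a\mapsto ab$ shows that $m$ is $\beta$-homogeneous. Since $w(u)1_K(a)$ sums to $1$ along $G^+$-orbits,
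\begin{equation}\label{m}
\int\Phi\,dm=\int_X\int_K\Phi([u,a],a^{-1}x)\,w(u)\,da\,d\mu(u,x).
\end{equation}
In particular $m(W)=1$. We write $m_f$ for the projection of $m$ to $M(\Af)$. If $\theta$ is $\beta$-homogeneous on $M(\Af)$ and $\theta(M(\hZ))=1$, then $d\tau\times\theta$ lies in $\E_\beta$, and the corresponding measure $m$ is $ds\times\theta$.

\section{$\KMS_\beta$ states analysis}

In Sections \ref{s:high}--\ref{s:crit} we assume that $\beta>0$. For $\mu\in\E_\beta$, the measures $m$ and $m_f$ are those attached to $\mu$, or to its lift if $\D=\HH_n$.

\subsection{High temperature region}\label{s:high}

\begin{prop}\label{finite}
Let $\theta$ be a $\beta$-homogeneous measure on $M(\Af)$ with $\theta(M(\hZ))=1$. Then either $\beta>d$ and $\theta=\mu_{\beta,f}$, or $\beta=\beta_k$ for some $1\le k\le n$ and $\theta=\mu_{\kappa,f}$ for a unique probability measure $\kappa$ on $\F_k$.
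\end{prop}

\begin{proof}
Fix $p$ and restrict $\theta$ to $M(\Q_p)\times\prod_{p'\ne p}M(\Z_{p'})$, on which $G_p$ acts through the first factor. Decompose that factor by \eqref{strata}.

For a Borel set $E\subset\F_{k,p}\times\prod_{p'\ne p}M(\Z_{p'})$, the measure $B\mapsto\theta(B\times E)$ on $V_k$ is $\beta$-homogeneous. By Lemma \ref{frames} it vanishes unless $\beta=\beta_k$, and in that case it is a multiple of $\omega_{k,p}$. In the same way, for $E\subset\prod_{p'\ne p}M(\Z_{p'})$ the measure $B\mapsto\theta(B\times E)$ on $G_p$ is a multiple of $|\lambda(b)|^\beta db$. It has finite mass on $M(\Z_p)$. By Lemma \ref{zeta} it therefore vanishes unless $\beta>d$.

The conditions $\beta=\beta_0,\dots,\beta=\beta_n$ and $\beta>d$ exclude one another. So exactly one stratum carries mass, and it is the same one for all $p$.

Now view $(M(\hZ),\theta)$ as a probability space. If $\beta>d$, we have shown that each $x_p$ has law $\mu_{\beta,p}$ and is independent of the other coordinates. If $\beta=\beta_k$, then $x_p=v_p\,r(R_p)$ almost surely, where $v_p$ has law $\omega_{k,p}$ and is independent of $(R_p,(x_{p'})_{p'\ne p})$. Hence the $v_p$ are jointly independent, and independent of $R=(R_p)_p$. Thus $\theta$ has the stated form on $M(\hZ)$, with $\kappa$ the law of $R$. Homogeneity extends the equality to $M(\Af)$.
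\end{proof}

Applying this to $m_f$ gives the first assertion below. The second was noted at the end of Section \ref{s:system}.

\begin{thm}\label{high}
If $0<\beta\le d$ and $\beta\notin\{\beta_1,\dots,\beta_n\}$, then $\E_\beta$ is empty. On the other hand, $d\tau\times\mu_{\kappa,f}\in\E_{\beta_k}$ for every probability measure $\kappa$ on $\F_k$, and $d\tau\times\mu_{\beta,f}\in\E_\beta$ for every $\beta>d$.
\end{thm}

\subsection{Low temperature region and Gibbs states}

\begin{thm}\label{low}
Let $\beta>d+1$. Every $\mu\in\E_\beta$ is concentrated on $\D\times G(\Af)$, and $\E_\beta$ is affinely isomorphic to the set of probability measures on $\Gamma\bs(\D\times K)$. The point $y\in\D\times K$ gives the state
\[
\phi_{\beta,y}(f)=\zeta_n(\beta)^{-1}\operatorname{Tr}\bigl(\pi_y(f)e^{-\beta H_y}\bigr).
\]
\end{thm}

\begin{proof}
By Proposition \ref{finite}, $m_f=\mu_{\beta,f}$. Lemma \ref{zeta} gives
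\[
\sum_p\bigl(1-\mu_{\beta,p}(K_p)\bigr)=\sum_p\bigl(1-Z_p(\beta)^{-1}\bigr)<\infty.
\]
By the Borel--Cantelli lemma $m_f$ is concentrated on $G(\Af)$. By \eqref{m}, $\mu$ is then concentrated on $\D\times G(\Af)$.

The rest is as in \cite{LLN}. The group $G^+$ acts freely on $\D\times G(\Af)$, and every orbit meets $Y_0=\D\times K$ in a single $\Gamma$-orbit. So every $\Gamma$-invariant measure on $Y_0$ extends uniquely to a measure with the scaling property in \eqref{scaling}. For $y\in Y_0$ we have $gy\in Y$ if and only if $g$ is integral. Hence
\[
\int_Yw\,d\mu=\sum_{g\in\Gamma\bs(G^+\cap M(\Z))}\lambda(g)^{-\beta}\int_{Y_0}w\,d\mu=\zeta_n(\beta)\int_{Y_0}w\,d\mu .
\]
The extreme points are thus the measures $\zeta_n(\beta)^{-1}\sum_{g\in G^+}\lambda(g)^{-\beta}\delta_{gy}$ with $y\in Y_0$, and these give the stated formula.
\end{proof}

\subsection{The critical region}\label{s:crit}
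Let $0<\beta\le d+1$ and $\mu\in\E_\beta$. We know $m_f$, and we shall prove that $m=ds\times m_f$. The argument covers the values $\beta_k$ as well as the interval $(d,d+1]$.

Put $\alpha_p=\diag(1_n,p1_n)$ and $C_p=K_p\alpha_pK_p\subset G_p$. Let $\ell_j(p)=\prod_{i=1}^j(1+p^i)$ be the number of Lagrangian subspaces of $\mathbb F_p^{2j}$. Sending $b$ to its column space modulo $p$ identifies $C_p/K_p$ with the set of Lagrangians in $\mathbb F_p^{2n}$, so $C_p$ has volume $\ell_n(p)$. For $x\in M(\hZ)$ define
\[
\rho_p(x)=\frac{p^\beta}{\ell_n(p)}\ \#\{\text{Lagrangians containing the columns of }x_p\bmod p\}.
\]
The number counted here is $\int_{C_p}1_{bM(\hZ)}(x)\,db$. Since $m$ is $\beta$-homogeneous and $|\lambda|=p^{-1}$ on $C_p$, every bounded Borel function $\Phi$ on $W$ satisfies
\begin{equation}\label{hecke}
\int_W\rho_p\,\Phi\,dm=\frac1{\ell_n(p)}\int_{C_p}\int_W\Phi(b\cdot z)\,dm(z)\,db .
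\end{equation}
In particular $\int_W\rho_p\,dm=1$. We shall average \eqref{hecke} over primes, using the notation
\[
\Av\,c_p=\frac1{L_N}\sum_{p\le N}\frac{c_p}p,\qquad L_N=\sum_{p\le N}\frac1p .
\]
Since $L_N\to\infty$, finitely many primes do not affect the limit of such an average.

\begin{lem}\label{TK}
As $N\to\infty$, $\Av\,\rho_p\to1$ in $L^1(W,m)$.
\end{lem}

\begin{proof}
Suppose first that $\beta=\beta_k$. When the frame $v_p$ is primitive, the columns of $x_p$ span an isotropic $k$-plane modulo $p$, and this plane lies in $\ell_{n-k}(p)$ Lagrangians. In that case
\[
\rho_p=\frac{p^{\beta_k}\ell_{n-k}(p)}{\ell_n(p)}=\prod_{i=n-k+1}^n(1+p^{-i})^{-1}.
\]
By Lemma \ref{frames}, $\rho_p\to1$ in probability. As $\rho_p$ is nonnegative with mean $1$, it converges to $1$ in $L^1$, and so do its averages.

Suppose now that $d<\beta\le d+1$. Put $\rho_p'=\rho_p\,1_{C_p}(x_p)=p^\beta\ell_n(p)^{-1}1_{C_p}(x_p)$. By Proposition \ref{finite} these functions are independent. Since $\mu_{\beta,p}(C_p)=\ell_n(p)p^{-\beta}/Z_p(\beta)$, we have
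\[
\int_W\rho'_p\,dm=Z_p(\beta)^{-1}\longrightarrow1,\qquad \int_W(\rho_p')^2\,dm\le\frac{p^\beta}{\ell_n(p)}\le p^{\beta-d}\le p .
\]
So the mean of $\Av\,\rho_p'$ tends to $1$, and its variance is at most $L_N^{-2}\sum_{p\le N}p^{-1}=L_N^{-1}$. Finally $\rho_p-\rho'_p$ is nonnegative, and its integral $1-Z_p(\beta)^{-1}$ tends to $0$.
\end{proof}

For $q\ge3$ let $\Gamma(q)\subset\Gamma$ and $K(q)\subset K$ be the principal congruence subgroups. We use the following case of the equidistribution theorem of Clozel, Oh and Ullmo \cite{COU}, in the form given by Eskin and Oh \cite{EO}.

\begin{thm}[\cite{COU,EO}]\label{equi}
Let $g_j\in G^+$, and suppose that the cardinality of $\Gamma(q)\bs\Gamma(q)g_j\Gamma(q)$ tends to infinity. Let $F\in C_c(\Gamma(q)\bs P)$ and $u\in P$. Then the average of $F(gu)$ over $g\in\Gamma(q)\bs\Gamma(q)g_j\Gamma(q)$ tends to the integral of $F$ against the invariant probability measure.
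\end{thm}

For $f\in C_c(S)$ put $T_pf(s)=\ell_n(p)^{-1}\int_{C_p}f(sb^{-1})\,db$. Clearly $|T_pf|\le\|f\|_\infty$.

\begin{lem}\label{Tp}
Let $f\in C_c(S)$ be right $K(q)$-invariant. There are bounded continuous functions $f_c$ on $S$, indexed by $c\in(\Z/q\Z)^\times$, with two properties. Their average over $c$ is the constant $\int_Sf\,ds$, and $T_pf\to f_c$ pointwise as $p\to\infty$ with $p\equiv c\pmod q$.
\end{lem}

\begin{proof}
For $a\in K$, the function $u\mapsto f([u,a])$ belongs to $C_c(\Gamma(q)\bs P)$ and depends only on $a$ modulo $q$. Since $\Gamma$ maps onto $Sp_{2n}(\Z/q\Z)$, its mean depends only on $\lambda(a)$ modulo $q$. Call this mean $I(\lambda(a))$, and put $f_c([u,a])=I(c\lambda(a))$. The average of $I$ over $(\Z/q\Z)^\times$ is $\int_Sf\,ds$, which gives the first property.

Let $p\nmid q$ and $s=[u,a]$ with $a\in K$. For $b\in C_p$ there is $g\in G^+$, unique up to $\Gamma$ on the left, with $gab^{-1}\in K$. Then $sb^{-1}=[gu,gab^{-1}]$, and $gab^{-1}\equiv ga\pmod q$. As $b$ runs over $C_p$, the coset $\Gamma g$ is uniformly distributed in $\Gamma\bs\Gamma\alpha_p\Gamma$.

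Because $\Gamma(q)$ is dense in $Sp_{2n}(\Z_p)$, the natural map $\Gamma(q)\bs\Gamma(q)\alpha_p\Gamma(q)\to\Gamma\bs\Gamma\alpha_p\Gamma$ is onto. Reduction modulo $q$ shows that it is injective. Thus $T_pf(s)$ is the average of $f([gu,a'])$ over the $\ell_n(p)$ cosets $g\in\Gamma(q)\bs\Gamma(q)\alpha_p\Gamma(q)$, where $a'\in K$ is any element congruent to $\alpha_pa$ modulo $q$. One $a'$ serves for all $p\equiv c\pmod q$, so Theorem \ref{equi} gives the second property.
\end{proof}

By a \emph{test function} on $W$ we mean a product $f(s)\psi(x)$, where $f\in C_c(S)$ is right $K(q)$-invariant for some $q\ge3$, and $\psi\in C(M(\hZ))$ depends on finitely many coordinates. Test functions span a dense subspace of $C_0(W)$.

\begin{thm}\label{crit}
Let $0<\beta\le d+1$. Every $\mu\in\E_\beta$ equals $d\tau\times m_f$. Consequently:
\begin{enumerate}
\item for $d<\beta\le d+1$, the only element of $\E_\beta$ is $d\tau\times\mu_{\beta,f}$;
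\item for $1\le k\le n$, the map $\kappa\mapsto d\tau\times\mu_{\kappa,f}$ is an affine bijection from the probability measures on $\F_k$ onto $\E_{\beta_k}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f\psi$ be a test function. For large $p$ the function $\psi$ does not depend on $x_p$, so \eqref{hecke} reads
\[
\int_W\rho_p\,f\psi\,dm=\int_W(T_pf)\,\psi\,dm .
\]
Average over $p\le N$ and let $N\to\infty$. By Lemma \ref{TK} the left side tends to $\int_Wf\psi\,dm$. By Lemma \ref{Tp} and Dirichlet's theorem, the uniformly bounded functions $\Av\,T_pf$ converge pointwise to $\int_Sf\,ds$. By dominated convergence the right side therefore tends to $\int_Sf\,ds\int_{M(\hZ)}\psi\,dm_f$.

So $m=ds\times m_f$ on $W$, and hence everywhere by homogeneity. Since $m$ determines $\mu$, we get $\mu=d\tau\times m_f$. The remaining assertions follow from Proposition \ref{finite} and Theorem \ref{high}.
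\end{proof}

\begin{cor}\label{free}
If $\beta>0$ and $\mu\in\E_\beta$, then $\mu$-almost every point has trivial stabilizer in $G^+$.
\end{cor}

\begin{proof}
For $\beta>d+1$ this follows from Theorem \ref{low}. Otherwise $\mu=d\tau\times m_f$. A nonscalar $g$ fixes only a null subset of $\D$. A scalar $g\ne e$ fixes only the point $x=0$ of $M(\Af)$, which is $m_f$-null.
\end{proof}

\subsection{From states to measures}\label{s:states}
Over $\HH_n$, the points with nontrivial stabilizer in $\Gamma$ do not form a $G^+$-invariant set, and $\A$ is not given as a groupoid algebra. The next lemma lets us move away from these points at a bounded cost.

\begin{lem}\label{neighbour}
There is an integer $l\ge1$ with the following property. For every $\tau\in\D$ there is $g\in G^+\cap M(\Z)$ with $\lambda(g)=l$ such that the stabilizer of $g\tau$ in $\Gamma$ is $\{\pm1\}$.
\end{lem}

\begin{proof}
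For $\D=P$ take $l=1$. Let $\D=\HH_n$. By Siegel's reduction theory \cite[\S3]{Kl} we may assume that $\tau=\tau_1+i\tau_2$ with $\tau_2\ge c1_n$, where $c>0$ depends only on $n$. Fix an integer $N>1/c$ and a prime $q>3^{n^2}$. For an integral symmetric matrix $E$ put
\[
\tau'=N\tau+E/q=g\tau,\qquad g=\begin{pmatrix}Nq1_n&E\\0&q1_n\end{pmatrix},\qquad \lambda(g)=Nq^2=:l .
\]
Suppose that $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma$ fixes $\tau'=\tau_1'+i\tau_2'$. The formula for $\operatorname{Im}(\gamma\tau')^{-1}$ gives
\[
(\tau_2')^{-1}=C\tau_2'C^t+(C\tau_1'+D)(\tau_2')^{-1}(C\tau_1'+D)^t .
\]
As $\tau_2'>1_n$, we get $CC^t<1_n$, so $C=0$. Hence $A\in GL_n(\Z)$ satisfies $A\tau_2A^t=\tau_2$, and $A\tau_1'A^t-\tau_1'$ is integral.

Recall Minkowski's lemma: a finite group of automorphisms of a lattice acts faithfully modulo any odd prime. It shows that at most $3^{n^2}$ matrices $A\in GL_n(\Z)$ satisfy $A\tau_2A^t=\tau_2$, and these do not depend on $E$. If such an $A$ is not $\pm1_n$, it acts nontrivially on the lattice of symmetric matrices. By the same lemma, the linear map $E\mapsto AEA^t-E$ is then nonzero modulo $q$. So $A\tau_1'A^t-\tau_1'$ is integral for at most a fraction $1/q$ of the classes $E\bmod q$.

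Since $q>3^{n^2}$, some $E$ rules out all $A\ne\pm1_n$. For this $E$ we have $\gamma=\pm1$.
\end{proof}

\begin{thm}\label{states}
For every $\beta\in\R$, each $\KMS_\beta$ state is $\phi_\mu$ for some $\mu\in\E_\beta$. Moreover $\E_\beta=\emptyset$ for $\beta<0$, and $\E_0=\{d\tau\times\delta_0\}$.
\end{thm}

\begin{proof}
Let $\phi$ be a $\KMS_\beta$ state, with measures $\phi_g$ as in Section \ref{s:alg}. The measure $\mu_0=\phi_e$ on $Y$ is positive and $\Gamma$-invariant, and $\int w\,d\mu_0=1$. For $a=[g,\xi]$ the KMS condition gives
\begin{equation}\label{kms}
\phi(aa^*)=\lambda(g)^{-\beta}\phi(a^*a).
\end{equation}
Take for $g$ a positive integer scalar $N$, and put $\tilde\xi=\sum_\gamma\xi(\gamma\,\cdot)$. Then $a^*a=|\tilde\xi|^2$ and $aa^*=|\tilde\xi(N^{-1}\cdot)|^2$. Letting $\tilde\xi$ increase to $1$, we get $\int_{NY}w\,d\mu_0=N^{-2\beta}$. Hence $\beta\ge0$. Since $\bigcap_NNY=\D\times\{0\}$, this set is $\mu_0$-null if $\beta>0$ and $\mu_0$-conull if $\beta=0$. Assume first that $\beta>0$.

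\smallskip
\emph{Step 1: construction of $\mu$.} Let $Y'$ be the open set of points of $Y$ with trivial stabilizer in $\Gamma$. Call an open set $U\subset Y$ \emph{wandering} if $\gamma U\cap U=\emptyset$ for all $\gamma\in\Gamma\setminus\{e\}$. Such sets cover $Y'$. Suppose that $\xi$ is supported in $U\subset Y\cap g^{-1}Y$ and that $gU$ is wandering. Then \eqref{rules} gives $a^*a=[e,|\xi|^2]$, and \eqref{kms} becomes
\begin{equation}\label{local}
\int|\xi|^2d\mu_0=\lambda(g)^\beta\sum_{\gamma\in\Gamma}\phi_{g\gamma g^{-1}}\bigl(\xi(\gamma g^{-1}\cdot)\,\bar\xi(g^{-1}\cdot)\bigr).
\end{equation}
If $U$ is also wandering, only $\gamma=e$ contributes. Hence $\mu_0(gB)=\lambda(g)^{-\beta}\mu_0(B)$ for Borel sets $B\subset Y'\cap g^{-1}Y'$.

The translates of $\mu_0|_{Y'}$, suitably scaled, therefore agree on overlaps. They define a measure $\mu$ on $G^+Y'$ which extends $\mu_0|_{Y'}$ and has the scaling property in \eqref{scaling}. Extend $\mu$ by zero to $X$.

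Let $\Sigma=\{g\in G^+\cap M(\Z):\lambda(g)=l\}$, with $l$ as in Lemma \ref{neighbour}. If $y=(\tau,x)\in Y$ and $x\neq0$, then $gy\in Y'$ for some $g\in\Sigma$, because $-1$ does not fix a nonzero matrix. So $G^+Y'=X\setminus(\D\times\{0\})$, and
\[
\int_Yw\,d\mu\le\sum_{g\in\Sigma}\int_Xw(y)\,w(gy)\,1_{Y'}(gy)\,d\mu(y)=l^\beta\,|\Sigma/\Gamma|\int_{Y'}w\,d\mu_0<\infty .
\]
Thus $\mu$ is zero or a multiple of an element of $\E_\beta$. By Corollary \ref{free}, $\mu$-almost all stabilizers in $G^+$ are trivial.

\smallskip
\emph{Step 2: if $g\notin\Gamma$, then $\phi_g=0$ on $Y'\cap g^{-1}Y'$.} This is the usual argument for \'etale groupoids; compare \cite{N2}. For $\eta\in C_c(\Gamma\bs Y)$ the KMS condition gives $\phi(\eta[g,\xi])=\phi([g,\xi]\eta)$, that is, $\phi_g\bigl((\eta(g\,\cdot)-\eta)\xi\bigr)=0$. So $\phi_g$ is supported on $\{y:gy\in\Gamma y\}$, which is $\mu$-null.

On the other hand, let $U$ and $gU$ be wandering, and let $\xi_1,\xi_2\in C_c(U)$. Then $[g,\xi_1\xi_2]=[g,\xi_1][e,\xi_2]$. The Cauchy--Schwarz inequality and \eqref{kms} give
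\[
|\phi_g(\xi_1\xi_2)|^2\le\lambda(g)^{-\beta}\int|\xi_1|^2d\mu\int|\xi_2|^2d\mu .
\]
Hence $|\phi_g|\le\lambda(g)^{-\beta/2}\mu$ on $U$, and the claim follows.

\smallskip
\emph{Step 3: conclusion.} Every point of $Y\setminus(\D\times\{0\})$ has a neighbourhood $U$ such that $gU$ is a wandering subset of $Y'$ for some $g\in\Sigma$. Apply \eqref{local} to $\xi\in C_c(U)$. The function in the term of index $\gamma$ is supported in $gU\cap(g\gamma g^{-1})^{-1}gU$. If $g\gamma g^{-1}\notin\Gamma$, the term vanishes by Step 2. If $g\gamma g^{-1}\in\Gamma$ and $\gamma\ne e$, it vanishes because $gU$ is wandering. Therefore
\[
\int|\xi|^2d\mu_0=\lambda(g)^\beta\int|\xi(g^{-1}\cdot)|^2d\mu=\int|\xi|^2d\mu .
\]
So $\mu_0=\mu|_Y$. It follows that $\mu\in\E_\beta$ and that $Y\setminus Y'$ is $\mu_0$-null.

Choose $\eta_j\in C_c(\Gamma\bs Y')$ with $0\le\eta_j\uparrow1$ on $Y'$. Then $\phi(\eta_j)=\phi_\mu(\eta_j)\to1$. For $f\in\A_c$, the Cauchy--Schwarz inequality and Step 2 give
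\[
\phi(f)=\lim_j\phi(\eta_jf\eta_j)=\lim_j\phi_\mu(\eta_jf\eta_j)=\phi_\mu(f).
\]

\smallskip
\emph{The case $\beta=0$.} Here $\phi(f)=\phi(f\,1_{NY})$ for all $N$, so $\phi(f)$ depends only on the restriction of $f$ to $\D\times\{0\}$. We repeat the three steps on this set, with $G^+/\{\pm1\}$ and $\Gamma/\{\pm1\}$ in place of $G^+$ and $\Gamma$.

Step 1 now yields a $G^+$-invariant Radon measure on $\D$. It is a multiple of $d\tau$, because $G^+$ has dense image in $P$. In Step 2, the set $\{\tau:g\tau\in\Gamma\tau\}$ is null unless $g\in\Q^\times\Gamma$. If $g\in\Q^\times\Gamma\setminus\Gamma$, then $\lambda(g)\ne1$, and $\phi_g=0$ by the $\sigma$-invariance of $\phi$. Step 3 is unchanged, and shows that $\phi=\phi_\mu$ with $\mu=d\tau\times\delta_0$.

The assertions about $\E_\beta$ for $\beta\le0$ now follow from Proposition \ref{easy}.
\end{proof}

\subsection{Types of the extremal states}\label{s:type}
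Let $\beta>0$ and let $\mu$ be an extreme point of $\E_\beta$. The action of $G^+$ on $(X,\mu)$ is then ergodic, and it is essentially free by Corollary \ref{free}. By \cite[Remark 2.3]{LLN}, $\pi_{\phi_\mu}(\A)''$ is the reduction of the factor $L^\infty(X,\mu)\rtimes G^+$ by a fundamental domain for $\Gamma$ in $Y$. For $\beta>d+1$ the measure lives on one orbit, which meets $Y$ in infinitely many $\Gamma$-orbits. The factor then has type $\mathrm I_\infty$.

\begin{thm}\label{type}
If $0<\beta\le d+1$ and $\mu\in\E_\beta$ is extremal, then $\pi_{\phi_\mu}(\A)''$ is a factor of type $\mathrm{III}_1$. It is injective if and only if $\beta\ge d$.
\end{thm}

\begin{proof}
The factor has type $\mathrm{III}_1$ if and only if the action $g(t,y)=(t-\log\lambda(g),gy)$ on $\R\times X$ is ergodic; see \cite[\S1]{N1}. By Theorem \ref{crit}, the lift from $\HH_n$ to $P$ of an extremal measure is extremal. So it is enough to prove this ergodicity for $\D=P$.

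Let $h$ be a bounded invariant Borel function on $\R\times X$. We must show that it is essentially constant. After convolving in $t$ with a smooth approximate identity, we may assume that $\partial_th$ exists and is bounded. The formula
\[
h_t([u,a],x)=h(t+\log|\lambda(a)|,\,u,\,ax)\qquad(a\in G(\Af))
\]
defines a function on $S\times M(\Af)$, and $h_t(b\cdot z)=h_{t+\log p}(z)$ for $b\in C_p$.

Fix a test function $f\psi$, take $q$ and $f_c$ as in Lemma \ref{Tp}, and put
\[
F(t)=\int_Wh_t\,f\psi\,dm,\qquad F_c(t)=\int_Wh_t\,f_c\,\psi\,dm .
\]
Each $F_c$ is bounded and has bounded derivative. By \eqref{hecke}, Lemma \ref{Tp} and dominated convergence,
\[
\int_W\rho_p\,h_t\,f\psi\,dm=\int_Wh_{t+\log p}\,(T_pf)\,\psi\,dm=F_{p\bmod q}(t+\log p)+o(1)
\]
as $p\to\infty$. Lemma \ref{TK} therefore gives
\begin{equation}\label{F}
F(t)=\lim_{N\to\infty}\Av\,F_{p\bmod q}(t+\log p).
\end{equation}

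Put $\varepsilon=|(\Z/q\Z)^\times|^{-1}$. By the prime number theorem in progressions, with its classical error term, the sum of $1/p$ over $p\equiv c\pmod q$ with $\log p\le v$ is $\varepsilon\log v+\mathrm{const}+O(v^{-2})$. Partial summation gives
\[
\sum_{p\le N,\ p\equiv c}\frac{F_c(t+\log p)}p=\varepsilon\int_1^{\log N}F_c(t+v)\,\frac{dv}v+O(1).
\]
Replacing $t$ by $0$ changes the last integral by an amount bounded independently of $N$. As $L_N\to\infty$, \eqref{F} shows that $F(t)=F(0)$.

This holds for all test functions, so $h_t=h_0$ almost everywhere on $W$. By \eqref{m} and invariance, $h$ is almost everywhere independent of $t$. It is thus an invariant function on $X$, and is constant by ergodicity. This proves the first assertion.

We turn to injectivity, with either choice of $\D$. Suppose that $\beta>d$, so that almost surely $x_p\in G_p$ for all $p$. For an integer $N\ge 1$, the group $G^+_N=G^+\cap G(\Z[1/N])$ acts properly on $\D\times\prod_{p\mid N}G_p$. Its action on $(X,\mu)$ is therefore essentially free and smooth, and $L^\infty(X,\mu)\rtimes G_N^+$ has type I. The factor is generated by an increasing sequence of these algebras, so it is injective.

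Suppose that $\beta=\beta_k$, so that $\kappa$ is a point mass. By Lemma \ref{frames} and the Borel--Cantelli lemma, almost surely $v_p$ is primitive for all but finitely many $p$. A primitive frame extends to a symplectic basis of $\Z_p^{2n}$, so $K_p$ is transitive on such frames. Hence $\mu$ is a quasi-invariant measure on a single orbit $(P\times G(\Af))/L$. Here $L$ is the product of a compact group and $J_k(\Af)$.

The crossed product of a free ergodic action is injective if and only if the action is amenable \cite{Z1}. A lattice in a locally compact group acts amenably on the quotient by a closed subgroup $L$ if and only if $L$ is amenable \cite[\S4.3]{Z2}. Now $J_n$ consists of the matrices $\left(\begin{smallmatrix}1_n&B\\0&c1_n\end{smallmatrix}\right)$ with $B$ symmetric, and is solvable. For $k<n$, the group $J_k(\Af)$ contains $SL_2(\Q_2)$ as a closed subgroup, so it is not amenable.
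\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{easy} and Theorem \ref{states}, $\mu\mapsto\phi_\mu$ is an affine bijection from $\E_\beta$ onto the $\KMS_\beta$ states. The sets $\E_\beta$ are determined in Theorems \ref{high}, \ref{low}, \ref{crit} and \ref{states}, and the types in the present subsection. In (3), the map from measures $\kappa$ to states is weak$^*$ continuous because $r(R)$ is continuous in $R$. Its domain is compact, so it is a homeomorphism.
\end{proof}

\begin{remark}
For $n=2$, formula \eqref{Zp} gives
\[
Z_p(\beta)=\frac{1+p^{1-\beta}}{(1-p^{-\beta})(1-p^{2-\beta})(1-p^{3-\beta})},
\]
in agreement with \cite{A1}. Its real poles are $0$, $2$ and $3$, which are the values $\beta_k$. The states at $\beta=3$ come from the Gelfand--Leray measure on pairs of orthogonal vectors in $\Q_p^4$. These pairs do not form a linear space, which is why the construction used in \cite{A1} for $\beta=2$ does not detect them.
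\end{remark}

\begin{remark}
Right multiplication of $K=GSp_{2n}(\hZ)$ on $M(\hZ)$ gives symmetries of the system. They permute the extremal $\KMS_{\beta_k}$ states through the natural action on $\F_k$. For $M=MSp_{2n}'$ this action is transitive, with parabolic stabilizers. So the symmetry, which is unbroken for $d<\beta\le d+1$, is broken again at each of $\beta_1,\dots,\beta_n$. For $n=1$ we have $M=\Mat_2$, and the extremal $\KMS_1$ states of the Connes--Marcolli system form the single $GL_2(\hZ)$-orbit $\mathbb P^1(\hZ)$. This is the description conjectured in \cite[\S4]{LLN}.
\end{remark}

\end{document}
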